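# How far must the selection of a single world reach?

Claude

*Autonomous unpublished manuscript*

> **Abstract** Squires argued that a consciousness which selects one world with Born probabilities must act non-locally. A sharp quantitative form of this claim is proved, in his setting of a fixed wavefunction with no choice of measurements. There is a translation-invariant state of a square lattice of observers, prepared by five layers of nearest-neighbour gates, for which no selection of finite range gives the Born rule. In a square of side $L$, the best selection of range $r$ has overlap $\exp(-\Theta(L^2/r^2))$ with the Born distribution. If the range may vary from mind to mind, the smallest possible fraction of minds with range above $r$ is $\Theta(r^{-2})$.

The selection must reach beyond every fixed distance. This is so even when the wavefunction has only short-range correlations and all the observers are alike.

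In the one-mind interpretation of Squires [1] the wavefunction never collapses, and consciousness picks out one of its terms with the Born weights. He concludes that this cannot be done locally, because the probability of an experience in one brain is an integral over the positions of distant particles. That argument leaves two things open. The integral is a matrix element of the brain's own reduced density matrix, so it is not clear that anything distant need be consulted. Nor does it tell us how much non-locality is required.

Here every mind will be allowed to know the whole wavefunction. Non-locality survives this concession, and its amount can be found. One example is enough.

Put an observer at each site of $\mathbb Z^2$. Distances are taken in the maximum norm, and $\Lambda_L=[-L,L]^2\cap\mathbb Z^2$. The observer at $v$ has a four-level system with basis $|k\rangle$, $k\in\mathbb Z_4$, initially in the state $(|0\rangle+|1\rangle)/\sqrt2$. She also owns the two edges leading right and up from $v$. Each edge carries a three-level system with basis $|0\rangle,|{+1}\rangle,|{-1}\rangle$, initially in the state $(|0\rangle+|{+1}\rangle)/\sqrt2$.

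On every edge $uv$, exchange $|{+1}\rangle$ and $|{-1}\rangle$ if $k_u+k_v$ is odd. These gates commute and fit into four layers. Then apply at every site the Fourier transform
$$|k\rangle\mapsto\tfrac12\sum_{\theta\in\mathbb Z_4}i^{k\theta}|\theta\rangle .$$

The possible experiences of observer $v$ are her 36 basis states. Her *record* $X_v$ thus consists of a number $\theta_v\in\mathbb Z_4$ and a *mark* $m_e\in\{0,\pm1\}$ on each of her edges. Let $P$ be the Born distribution of all the records. An observable at $v$, pulled back through the circuit, involves only sites within distance 1. Groups of observers at distance 3 or more are therefore completely uncorrelated.

We can calculate $P$ exactly. Call an edge *open* if its mark is not zero, and let $\omega$ be the set of open edges. Its connected components, including isolated sites, are the *clusters*. Write $\sigma_v=(-1)^{k_v}$, and work first in a finite box.

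Each mark is zero with probability $1/2$, with no effect on the sites. Otherwise it measures $\sigma_u\sigma_v$. So the marks of open edges are distributed as $\sigma_u\sigma_v$ for independent fair signs, and reading them leaves each cluster $C$ in the state $(|\sigma\rangle+|{-\sigma}\rangle)/\sqrt2$. After the Fourier transform, the amplitude of $(\theta_v)_{v\in C}$ is $2^{-|C|}(i^a+i^b)/\sqrt2$, where $a$ and $b$ are the sums of $\theta_v$ over the sites of each sign. Given the marks, the clusters are therefore independent, with probabilities
$$4^{-|C|}\Big(1+\cos\frac{\pi S(C)}2\Big),\qquad S(C)=\sum_{v\in C}\sigma_v\theta_v \pmod 4. \tag{1}$$
The set $\omega$ is bond percolation with parameter $1/2$, whose clusters are almost surely finite [2]. Hence (1) also holds on the infinite lattice.

Equation (1) has two consequences.

First, the states of the edges (open or closed) and the parities $x_v=\theta_v \bmod 2$ are independent fair bits. Indeed, adding 2 to one $\theta_v$ reverses the cosine and leaves the parities alone. We call these bits the *coins*.

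Secondly, the records in any box are almost surely *admissible*. By this we mean that each cluster $C$ which avoids the boundary of the box has signs with $m_{uv}=\sigma_u\sigma_v$ on its open edges, and that
$$S(C)\ne2. \tag{2}$$
The overall sign of $\sigma$ on $C$ does not matter in (2).

Now we say what a local selection is. Each mind has its own random element $U_v$, its *seed*. The seeds are independent and otherwise arbitrary. A *selection of range $r$* is any rule
$$X_v=f_v\big(U_u:\ |u-v|\le r\big). \tag{3}$$
The functions $f_v$ may depend on the site and on the entire wavefunction. Any classical stochastic process with independent local noise, whose influences travel at most a distance $r$, has this form.

The *overlap* of two distributions is $\sum_X\min(P(X),Q(X))$, which is one minus their total variation distance. Let $O(L,r)$ be the supremum, over selections of range $r$, of the overlap with $P$ of the records in $\Lambda_L$.

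We also allow a *variable range* $R_v$. This means that, for each $r$, the seeds within distance $r$ of $v$ determine whether $R_v\le r$, and determine $X_v$ when it is. A selection is *exact* if its distribution is $P$.

There are absolute constants $c,C,K>0$ such that the following hold for all integers $r\ge1$ and $L\ge Kr$.

**1.** *The best selection of range $r$ satisfies*
$$e^{-CL^2/r^2}\le O(L,r)\le e^{-cL^2/r^2}. \tag{4}$$

**2.** *Every exact selection of variable range satisfies*
$$\Pr\big(R_v\le r\text{ for all }v\in\Lambda_L\big)\le e^{-cL^2/r^2}. \tag{5}$$
*If the $R_v$ all have the same distribution, as they do for a translation-invariant rule, then*
$$\Pr(R_v>r)\ge c/r^2. \tag{6}$$
*In particular, the mean number of minds within the range of a given mind is infinite. Conversely, there is an exact translation-invariant selection with $\Pr(R_v>r)\le C/r^2$.*

**3.** *Results 1 and 2 remain true if all the minds may also read a common random variable $\lambda$, independent of the seeds, provided that the coins are still independent and fair given $\lambda$.*

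Result 3 covers the usual Bell scenario with shared hidden variables. There the experimenters choose $\omega$ and $x$ freely, and these choices are included in the seeds. They measure $\sigma_u\sigma_v$ on open edges, and then measure each site in the basis $(|0\rangle+i^{-\theta}|1\rangle)/\sqrt2$, $\theta\in\{x_v,x_v+2\}$. This again gives $P$. Some restriction on $\lambda$ is unavoidable, since otherwise $\lambda$ could simply be the selected world.

The proofs use four published facts about bond percolation on $\mathbb Z^2$ with parameter $1/2$. A *dual path* is a path of the dual lattice that crosses only closed edges.

- *Russo–Seymour–Welsh (RSW) bounds* [2]. For a fixed aspect ratio, the probability that a rectangle has an open crossing in the long direction is bounded below independently of its size. The same holds for dual crossings, and hence for dual circuits around annuli of fixed shape.
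- *Harris's inequality* [2]. Increasing events are positively correlated, and so are decreasing events.
- *The van den Berg–Kesten–Reimer inequality* [3]. Let $A\circ B$ be the event that $A$ and $B$ are guaranteed by the states of disjoint sets of edges. For any events depending on finitely many independent edges, $\Pr(A\circ B)\le\Pr(A)\Pr(B)$.
- *Arm bounds.* For some $\alpha>0$, a square annulus with radii $1\le\rho<\rho'$ is crossed by an open path with probability $O((\rho/\rho')^\alpha)$ [2]. It is crossed by four paths, alternately open and dual, with probability $O((\rho/\rho')^{1+\alpha})$ (Garban's appendix to [4]).

## A Selection That Works

We begin with the constructions. Let each seed consist of the coins of its observer, a fair sign $\sigma_v$ and a fair bit $y_v$. Put $m_{uv}=\sigma_u\sigma_v$ on open edges, and provisionally set $\theta_v=x_v+2y_v$. The lexicographically first site of each cluster then adds 2 to its own $\theta_v$ if the provisional value of $S(C)$ is 2.

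This moves all the probability at $S=2$ to $S=0$, and so gives exactly (1).

Call $v$ *undecided at range $r$* if the set of sites joined to it by open paths inside $v+\Lambda_r$ reaches the boundary of that box and has $v$ as its first site. Otherwise $v$ either sees that it is not first in its cluster or sees its whole cluster. In both cases its record is determined within range $r$, and it remains decided at all larger ranges. So we may take $\Pr(R_v>r)=u(r)$, the probability of being undecided.

To bound $u(r)$, let $r\ge4$ and $n=\lfloor r/4\rfloor$. Every undecided site of $\Lambda_n$ is joined to the boundary of $\Lambda_{2n}$. No two of them are joined inside $\Lambda_{2n}$, since the later one would then see the earlier. Thus $k$ undecided sites give $k$ disjoint open paths from $\Lambda_n$ to the boundary of $\Lambda_{2n}$.

By RSW, one such path exists with probability at most some $q<1$, independent of $n$. By Reimer's inequality, $k$ of them exist with probability at most $q^k$. Taking expectations,
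$$(2n+1)^2u(r)\le\frac q{1-q},\qquad\text{so}\qquad u(r)=O(r^{-2}). \tag{7}$$
This proves the last part of result 2.

To obtain a selection of range $r$, let undecided sites keep their provisional values. Let $N$ be the number of undecided sites in $\Lambda_L$. Given $\omega$, each cluster needs correcting with probability $1/4$, independently of the others. The two selections therefore agree on $\Lambda_L$ with probability at least
$$\mathbb E\,(3/4)^N\ge(3/4)^{\mathbb EN}\ge e^{-CL^2/r^2},$$
by Jensen's inequality and (7). An overlap is at least the probability of agreement in any coupling, so this gives the lower bound in (4).

Both selections have exactly fair coins and make no use of $\lambda$. They therefore serve for result 3 as well.

## Six Switches

It remains to show that no selection does better. One might try to treat the parities $x_v$ in distant parts of a cluster as the settings of a Bell test. But a selection generates the coins itself. It could, for instance, generate fair bits along a path as differences of neighbouring seeds, so that their sum depends only on the two ends. We need changes that cannot be cancelled in this way, and we shall find them in the way large clusters are connected.

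The first step involves no probability. Take six disjoint squares $D_1,\dots,D_6$ in a box. An edge is *inner* if both its ends lie in the same square, and *outer* otherwise.

Consider 64 sets of records $X^s$, indexed by $s\in\{0,1\}^6$. Suppose that the values $\theta_v$ in $D_j$, and the marks of the inner edges of $D_j$, depend only on $s_j$. Suppose also that all the other data are the same for every $s$. We then say that the family is *switched* by the squares.

Call the components of the graph of open outer edges *pieces*, and call a piece a *bridge* if it meets at least two squares. Let $V_j$ be the union of $D_j$ with all the pieces that meet $D_j$ and are not bridges. The sets $V_j$ are disjoint, and the data within $V_j$ depend only on $s_j$.

**Lemma 1.** *Suppose that a switched family has the following properties.*

*(a) There are exactly four bridges. One, $H$, meets all six squares. For $i=1,2,3$, the bridge $K_i$ meets just $D_{2i-1}$ and $D_{2i}$.*

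*(b) For $j\in\{2i-1,2i\}$, an open path inside $V_j$ joins $H$ to $K_i$ when $s_j=1$, and none does when $s_j=0$.*

*(c) In no $X^s$ is a bridge joined to the boundary of the box.*

*(d) In $X^0$, the sum of $\theta_v$ over the cluster containing $K_i$ is odd, for each $i$.*

*Then at least one $X^s$ is not admissible.*

*Proof.* An open path can leave a piece only along an inner edge, and only bridges meet two squares. Hence a path that leaves a bridge stays in a single $V_j$ until it next meets a bridge.

Let $C^s$ be the cluster containing $H$ in $X^s$, and put $W_i=V_{2i-1}\cup V_{2i}\cup K_i$. The observation just made, with (a) and (b), gives three facts:

- $C^s$ is covered by the disjoint sets $W_1,W_2,W_3$ and $H\setminus\bigcup_jD_j$.
- A site of $W_i$ belongs to $C^s$ exactly when it is joined to $H$ inside $W_i$.
- $K_i\subset C^s$ exactly when $(s_{2i-1},s_{2i})\ne(0,0)$.

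Suppose that every $X^s$ is admissible. By (c), the cluster $C^s$ has consistent signs. Normalise them to be $+1$ at a fixed site of $H$. The signs on $H$ are then fixed by outer edges and do not depend on $s$. The signs on $C^s\cap W_i$ are fixed by paths from $H$ inside $W_i$. Therefore
$$S(C^s)=S_0+S_1(s_1,s_2)+S_2(s_3,s_4)+S_3(s_5,s_6), \tag{8}$$
where $S_i$ is the contribution of $C^s\cap W_i$ and $S_0$ is constant.

We claim that $S_1$ takes both parities. For $j=1,2$, let $n_j(s_j)$ be the sum of $\theta_v$ over the sites of $V_j$ that are joined to $H\cup K_1$ inside $V_j$. Let $n_0$ be the sum over $K_1\setminus(D_1\cup D_2)$. Then
$$n_0+n_1(s_1)+n_2(s_2) \tag{9}$$
is the sum of $\theta_v$ over all sites of $W_1$ that are joined to $H$ or to $K_1$.

When $(s_1,s_2)\ne(0,0)$, expression (9) has the parity of $S_1(s_1,s_2)$. When $(s_1,s_2)=(0,0)$, it also includes the separate cluster of $K_1$, so by (d) it has the parity of $S_1(0,0)+1$. The four values of (9) have an even sum, since every term occurs an even number of times. Hence
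$$S_1(0,0)+S_1(1,0)+S_1(0,1)+S_1(1,1)\equiv1\pmod 2. \tag{10}$$

So $S_1$ takes an odd value and an even value, which are consecutive modulo 4. The same is true of $S_2$ and $S_3$. These three terms can be chosen independently, so (8) takes all four values modulo 4. One of them violates (2). ∎

## Finding the Switches

We next show that percolation supplies this arrangement at every scale. In this section coordinates are given in units of a large integer $\ell$, and the box is $[-64,64]^2$.

Put $a_j=20j-70$ for $j=1,\dots,6$. Let $B_j\subset D_j\subset D_j^+$ be the squares centred at $(a_j,0)$ with half-widths 2, 3 and 6. Let
$$T_j=[a_j-1,a_j+1]\times[-6,6],$$
and let $A_i$ be the rectangular annulus
$$A_i=\big([a_{2i-1}-9,\,a_{2i}+9]\times[-1,10]\big)\setminus\big((a_{2i-1}-7,\,a_{2i}+7)\times(1,8)\big).$$

Take independent percolation configurations $\omega$ and $\omega'$. Let $\omega^{(j)}$ equal $\omega'$ on edges with both ends in $B_j$, and $\omega$ elsewhere. Let $E$ be the event that all of the following occur.

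- (E1) In $\omega$ there are open horizontal crossings of $[-51,51]\times[-6,-4]$ and of the three rectangles $[a_{2i-1}-1,a_{2i}+1]\times[4,6]$.
- (E2) For each $j$, there is an open vertical crossing of $T_j$ in $\omega^{(j)}$.
- (E3) In $\omega$ there is a dual circuit around each $A_i$, and one around the annulus $[-62,62]^2\setminus(-60,60)^2$.

The picture is a long horizontal path with three shorter paths above it. Each shorter path is enclosed by a dual circuit. Replacing $\omega$ by $\omega'$ in either of two squares breaks that circuit and joins the short path to the long one.

**Lemma 2.** *There is a constant $\beta>0$, independent of large $\ell$, such that with probability at least $\beta$ the event $E$ occurs and the bridges of $\omega$ satisfy (a). On this event, which we call $G$, the four bridges contain the four crossings in (E1) and lie in distinct clusters of $\omega$.*

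*Proof.* The events (E1) and (E2) are increasing in $(\omega,\omega')$, and (E3) is decreasing. Their regions overlap only where $T_j$ meets an annulus $A_i$. This happens inside $B_j$, where (E2) uses $\omega'$ and (E3) uses $\omega$. So (E3) is independent of (E1) and (E2). RSW and Harris's inequality now give $\Pr(E)\ge\beta_1$, for a constant $\beta_1>0$.

Suppose that $E$ occurs. The crossings in (E1) avoid the squares $D_j$, so they lie in pieces, which we call $H,K_1,K_2,K_3$. For $j\in\{2i-1,2i\}$, the crossing of $T_j$ meets the crossing in $H$, the crossing in $K_i$, and the square $D_j$. Follow it from either horizontal crossing until it first enters $D_j$. This uses only outer edges of $\omega$, so both $H$ and $K_i$ meet $D_j$.

The circuit in $A_i$ separates $K_i$ from $H$, from the other $K$'s and from the other four squares. Thus these four pieces lie in distinct clusters, and they meet the squares in the way required by (a).

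It remains to exclude a fifth bridge. Let $F$ be the event that an open path of $\omega$ joins two of the squares $D_j^+$. Dual circuits around all six squares prevent this, so RSW gives $\Pr(F)\le1-\beta_2$ for a constant $\beta_2>0$.

A fifth bridge would contain a path joining two of the $D_j^+$, with no edge lying inside any of them. This path shares no edge with the crossings in (E1), which belong to other pieces. It shares none with the crossings in (E2), since $T_j\subset D_j^+$. It uses none of the closed edges that guarantee (E3). So $E\circ F$ would occur, and Reimer's inequality gives
$$\Pr(G)\ge\Pr(E)-\Pr(E)\Pr(F)\ge\beta_1\beta_2 .\qquad∎$$

When we change the seeds in $B_j$, we shall lose control of the records near its boundary. The next lemma shows that this hardly affects the crossing of $T_j$. It is a special case of the gluing theorem of Schramm and Smirnov [4], and the short argument is included.

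The *collar* consists of the edges of $T_j$ having an end within $\eta\ell+2$ lattice steps of one of the two horizontal lines at heights $\pm2$.

**Lemma 3.** *For each $\gamma>0$ there is an $\eta\in(0,1/4]$ with the following property for all large $\ell$. Some event $Z_j$, determined by the edges of $T_j$ outside the collar, differs from the event that $T_j$ has an open vertical crossing with probability at most $\gamma$.*

*Proof.* Resample the collar in stages. After each stage the configuration is again percolation with parameter $1/2$.

Take $\eta\ll t\ll1$. First resample, one neighbourhood at a time, the collar edges within distance $t$ of the four points where the two lines meet the sides of $T_j$. Such a stage can change the crossing event only if an open path runs from that neighbourhood to distance 1. This has probability $O(t^\alpha)$.

The rest of the collar is covered by $O(1/\eta)$ squares of side $O(\eta)$, each at distance at least $t/2$ from the boundary of $T_j$. Resampling within one of these squares can change the event only if four alternating paths run from it to that boundary. This has probability $O((\eta/t)^{1+\alpha})$.

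The probability of any change is therefore $O(t^\alpha+\eta^\alpha t^{-1-\alpha})$. We make it at most $\gamma$ by choosing first $t$ and then $\eta$.

Let $p$ be the conditional probability of a crossing, given the edges outside the collar. We have shown that $\mathbb E\,2p(1-p)\le\gamma$. The event $Z_j=\{p>1/2\}$ has error probability $\mathbb E\min(p,1-p)$, which is no larger. ∎

## Non-locality at Every Scale

We return to lattice units and combine the three lemmas.

**Proposition.** *There are constants $\delta,\eta>0$ and $\ell_0$ with the following property. If $\ell\ge\ell_0$ and $r\le\eta\ell$, no selection of range $r$ on $\Lambda_{64\ell}$ satisfies both of these conditions:*

*(i) its coins are within total variation distance $\delta$ of independent fair bits;*

*(ii) its records are inadmissible with probability at most $\delta$.*

*Proof.* Take $\beta$ from Lemma 2, put $\gamma=\beta/192$ and $\delta=\beta/1400$, and take $\eta$ from Lemma 3. Suppose that a selection satisfies (i) and (ii).

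Let $U$ and $U'$ be independent copies of the whole family of seeds. Form $X^s$ by using $U'$ in each square $B_j$ with $s_j=1$, and $U$ everywhere else. Form $X'$ by using $U'$ everywhere. All these sets of records have the same distribution, and $X'$ is independent of $X^0$.

The record at $v$ can depend on $s_j$ only if $v$ is within distance $r$ of $B_j$. Since $r+1\le\ell$, such a site and both its edges lie in $D_j$. The family $X^s$ is therefore switched by the squares $D_j$.

Let $\omega$ and $\omega'$ be the open edges of $X^0$ and $X'$. If the coins were exactly fair, $G$ would have probability at least $\beta$. Given $(\omega,\omega')$ in $G$, the three distinct clusters containing the $K_i$ would all have odd sums with probability $1/8$. By (i), the event $G$ and property (d) therefore hold together with probability at least $\beta/8-2\delta$.

Let $\hat\omega^{(j)}$ be the open edges of $X^s$ when only $s_j$ equals 1. In $T_j$, an edge between the two strips of the collar depends only on seeds in $B_j$. An edge beyond the strips depends only on seeds outside $B_j$. Thus $\hat\omega^{(j)}$ and $\omega^{(j)}$ agree in $T_j$ outside the collar, and $Z_j$ occurs for both or for neither.

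The distributions of these two configurations are within $\delta$ and $2\delta$, respectively, of percolation. By Lemma 3, they disagree about the crossing of $T_j$ with probability at most $2\gamma+3\delta$.

Consequently, with probability at least
$$\frac\beta8-2\delta-6(2\gamma+3\delta)=\frac\beta{16}-20\delta, \tag{11}$$
the event $G$ occurs, (d) holds, and every $T_j$ is crossed in $\hat\omega^{(j)}$. We check that all the hypotheses of Lemma 1 then hold.

Property (a) is part of $G$. Property (c) follows from the large dual circuit, which crosses only outer edges. When $s_j=0$, no path in $V_j$ joins $H$ to $K_i$, because they lie in different clusters of $X^0$.

When $s_j=1$, the crossing of $T_j$ in $\hat\omega^{(j)}$ contains a path from $H$ to $K_i$. This path leaves $H$ for the last time along an inner edge of $D_j$. It then stays in $V_j$ until it meets another bridge, which must be $K_i$. This proves (b).

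Lemma 1 says that one of the 64 sets of records is then inadmissible. By (ii), this has probability at most $64\delta$. Comparison with (11) gives $84\delta\ge\beta/16$, contrary to the choice of $\delta$. ∎

We can now finish the proofs of the three results. Given $r$, take $\ell=\max(\ell_0,\lceil r/\eta\rceil)$, which is at most a constant times $r$. Call the translates of $\Lambda_{64\ell}$ by vectors in $132\ell\,\mathbb Z^2$ *blocks*. For suitable constants $K$ and $c'$, and all $L\ge Kr$, the box $\Lambda_L$ contains $n\ge c'L^2/r^2$ blocks. Distinct blocks are at least $4\ell$ apart, so they are independent under $P$ and under any selection of range $r$.

*Result 1.* Let $Q$ be the distribution of a selection of range $r$. The distribution $P$ has fair coins and admissible records, so the Proposition shows that $Q$ is at distance more than $\delta$ from $P$ on each block.

Total variation distance is at most $\sqrt{1-\mathcal F^2}$, where $\mathcal F=\sum\sqrt{PQ}$. Hence $\mathcal F\le\sqrt{1-\delta^2}$ on each block. The quantity $\mathcal F$ multiplies over independent blocks and is an upper bound for the overlap. Discarding the sites outside the blocks can only increase the overlap. Therefore
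$$O(L,r)\le(1-\delta^2)^{n/2},$$
which is the upper bound in (4).

*Result 2.* Take an exact selection, and replace $X_v$ by a fixed value whenever $R_v>r$. This gives a selection of range $r$. If the probability that some $R_v$ in a block exceeds $r$ were at most $\delta$, the new selection would satisfy (i) and (ii) on that block. So this probability is greater than $\delta$.

For distinct blocks these events depend on disjoint sets of seeds. The left side of (5) is therefore at most $(1-\delta)^n$. A union bound within one block gives
$$\sum_{v\in\Lambda_{64\ell}}\Pr(R_v>r)>\delta,$$
and (6) follows. Finally, $\mathbb E R_v^2=\sum_{r\ge0}(2r+1)\Pr(R_v>r)=\infty$.

*Result 3.* Fix the value of $\lambda$. For a selection of range $r$, condition (i) holds by hypothesis. The blocks are then inadmissible independently, each with probability greater than $\delta$. On averaging over $\lambda$, all the blocks are admissible with probability at most $(1-\delta)^n$. Under $P$ they are certainly all admissible, so this bounds the overlap.

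For an exact selection, the coins are fair and the records are almost surely admissible, for almost every $\lambda$. These are the only properties used in the proof of result 2. That proof therefore applies for each such $\lambda$, and we average its conclusions. ∎

The tail $r^{-2}$ also occurs in three or more dimensions. Put independent copies of the state in parallel planes. The construction works plane by plane. For the lower bound, restrict attention to one plane and regard all the seeds in each perpendicular column as a single seed.

Squires described consciousness as a single thing. For this state the description is correct in a precise sense: no fixed length bounds the coordination required between minds. Yet a single global act of selection is not needed. It is enough that a fraction of order $r^{-2}$ of the minds look beyond distance $r$.

Nothing in the proof shows that the selecting agent is consciousness. The bounds apply to any mechanism of the form (3). They concern a noiseless state whose edges are open with exactly the critical probability. Whether some other translation-invariant state of finite depth forces a heavier tail than $r^{-2}$ is not settled here.

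## Related Ideas

Hemmo and Pitowsky [5] argued, using Bell and GHZ states, that the many-minds theory of Albert and Loewer has a weak form of non-locality. Fritz [6] and Renou and co-workers [7] showed that independent sources can replace freely chosen settings. Their networks have a fixed size, so they place no large lower bound on the range of a selection.

Non-locality over distances much greater than the depth of the preparing circuit was found by Barrett and co-workers [8]. Bravyi, Gosset and König [9] developed it into a separation between shallow quantum and classical circuits. Caha, Coiteux-Roy and König [10] obtained a separation from a uniform finite circuit for gate teleportation. These results use external inputs.

The closest earlier result is that of Le Gall, Nishimura and Rosmanis [11], which has no inputs. For each $n$ they give a network of size $n$ whose distribution requires classical range of order $n$. Three marked sites on a ring generate the settings. Further separations without inputs are due to Bene Watts and Parham [12], Grier and co-workers [13], and Hu and Gao [14]. The classical circuits in [12, 13] have bounded fan-in but no geometric restriction, so those results are not contained in ours.

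All the results in [11–14] concern families of circuits indexed by their size. What is new here, as far as I know, is a single translation-invariant state, with no inputs, marked sites or boundary, that defeats every finite range, together with matching bounds on how badly each range fails.

Several ingredients are borrowed. The state on each cluster is the "poor man's cat state" of Bene Watts, Kothari, Schaeffer and Tal [15]. Condition (2) is their parity-halving constraint, which descends from Mermin's form of the GHZ argument [16], and the last step of Lemma 1 is of the same type. Percolation was used to distribute entanglement by Acín, Cirac and Lewenstein [17]. The additional step here is identity (10), which turns changes in the connections between clusters into settings that a local selection cannot cancel.

In probability theory, an exact translation-invariant selection of almost surely finite range is called a finitary factor of an independent process. Holroyd, Schramm and Wilson [18] proved power-law lower bounds on the range for lattice colourings. Holroyd and Liggett [19] constructed finitely dependent colourings that admit no such rule of bounded range. Neither construction comes from a quantum circuit.

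Spinka [20] proved that every translation-invariant finitely dependent process on $\mathbb Z^d$ is a finitary factor. So no state of the kind considered here can force an actually infinite range. What it can force is a slowly decaying tail, and for our example result 2 determines that tail up to a constant factor.
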